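\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newenvironment{pro}[1][]{\medskip\noindent{\bf Proof #1.}}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Exit Statistics and Asymptotic Velocities of Bohmian\\[1mm] Trajectories in Interacting $N$-Body Scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
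\vspace{0.5cm}
\begin{small}
\begin{center}{\bf Abstract.}\end{center}
We consider the Bohmian trajectories of $N$ interacting particles, allowing long range potentials and Coulomb singularities. For every wave function of finite energy the trajectories become straight lines on the macroscopic scale, with velocities distributed according to the quantum mechanical asymptotic velocity. This proves the exit statistics theorem conjectured by D\"urr and Teufel and extends it to all cluster channels. For wave functions with regular outgoing asymptotes, $\lim_{t\to\infty}Q(t)/t$ exists almost surely. For general wave functions this is false: there are bounded energy states of a freely moving hydrogen atom whose trajectories, with probability arbitrarily close to one, have no asymptotic velocity.
\end{small}

\section{Introduction}

In Bohmian mechanics \cite{bohm,dgz} a system of $N$ spinless particles has a configuration $Q=(Q_1,\dots,Q_N)$ and a wave function $\Psi_t$. With $\hbar=1$ and the masses absorbed into the metric of configuration space, they evolve by
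\begin{equation}\label{eq.motion}
i\partial_t\Psi_t=H\Psi_t=\big(-\tfrac12\Delta+V\big)\Psi_t,\qquad
\dot Q=v^\Psi(Q,t):=\Im\frac{\nabla\Psi_t}{\Psi_t}(Q).
\end{equation}
In a scattering experiment each particle reaches a distant sphere of detectors at its own random time. The trajectories give a meaning to the joint distribution of these times and places, and one wants to derive the $S$-matrix probabilities from it.

For one particle in a short range potential, and for regular wave functions, R\"omer, D\"urr and Moser \cite{rdm} proved that $v_\infty=\lim Q(t)/t$ exists almost surely and has the quantum mechanical distribution. We treat interacting particles, which may leave the collision in bound clusters. There are three results.
\begin{enumerate}
\item For every state of finite energy, the rescaled path $Q(Rt)/R$ converges in distribution to a straight line as $R\to\infty$. The joint exit statistics converge to the $S$-matrix prediction (Theorem~\ref{thm.lines} and Corollary~\ref{cor.exit}).
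\item If the outgoing asymptotes are regular, $v_\infty$ exists almost surely (Theorem~\ref{thm.regular}).
\item Without such a condition $v_\infty$ can fail to exist, already for two particles with Coulomb attraction (Theorem~\ref{thm.hydrogen}).
\end{enumerate}

Here is the heuristic picture. In logarithmic time $s=\log t$ the derivative of $Q/t$ is $\dot Q-Q/t$. The propagation estimates of $N$-body theory say that its components along the centers of mass of the clusters are square integrable in $s$. So $Q/t$ eventually varies very little on every $s$-interval of fixed length. Detectors at distance $R$ probe only such an interval, around $s=\log R$.

Square integrability does not force $Q/t$ to converge, and internal motion in a cluster can prevent convergence. Suppose a weak wave packet in a second internal state overtakes a hydrogen atom with relative velocity $k$. The interference pattern beats with frequency $k^2/2$. If this differs from the angular velocity of the electron by a small amount $\lambda$, the center of mass acquires a large second order drift, much like the Stokes drift of a float in a water wave. A train of packets of total probability $\lambda^2$ changes $Q/t$ by order one for a fraction $\lambda$ of the trajectories. Hence about $1/\lambda$ trains, of total probability only about $\lambda$, move nearly all trajectories. This can be repeated forever within one normalized wave function.

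The one particle exit problem goes back to the flux across surfaces conjecture of Combes, Newton and Shtokhamer \cite{cns}. D\"urr and Teufel \cite{dt} conjectured the exit statistics theorem for $N$-body Hamiltonians, leaving clustering aside. D\"urr, Kolb, Moser and R\"omer \cite{dkmr} proved it for entangled but noninteracting particles, by way of $v_\infty$. They left the interacting case open, since their method needs regularity of generalized eigenfunctions which is not available there. Galvan \cite{galvan} identified the distribution of $v_\infty$ under the assumption that it exists. Theorem~\ref{thm.hydrogen} shows that this assumption can fail, so that exit statistics for all states cannot be derived from $v_\infty$.

We use no generalized eigenfunctions. The convex propagation observables behind Theorem~\ref{thm.lines} are due to Graf \cite{graf}, Yafaev \cite{yafaev} and Derezi\'nski \cite{der}; we prove a version of their estimate without energy cutoff and transfer it to the paths. Controlling paths by $L^2$-bounds on $(-i\nabla-x/t)\Psi_t$ goes back to Carlen's work on stochastic mechanics \cite{carlen}. Theorem~\ref{thm.regular} combines that idea with Cook's method. Theorem~\ref{thm.hydrogen} uses classical averaging over one fast phase \cite{arnold}.

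Section~\ref{sec.frame} fixes the framework and Section~\ref{sec.results} states the results. They are proved in Section~\ref{sec.proof}, with three lemmata deferred to the appendix.

\section{Mathematical Framework}\label{sec.frame}

\subsection{Equivariance}

Let $X=\R^{3N}$ carry the scalar product $\sum_im_i\,x_i\cdot x_i'$. Gradient and Laplacian refer to it, so that $p=-i\nabla$ is the velocity operator. We write $\Hs^1,\Hs^2$ for the Sobolev spaces, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\xi=x/t$ whenever $\xi$ occurs together with $\Psi_t(x)$.

\begin{defi}
Let $\Psi_0\in\Hs^1$ be normalized. A Bohmian process is a random, locally absolutely continuous path $Q:[0,\infty)\to X$ such that $Q(t)$ has density $|\Psi_t|^2$ for every $t$ and, almost surely, $\dot Q=v^\Psi(Q,t)$ for almost every $t$.
\end{defi}

For Coulomb interactions and $\Psi_0\in\bigcap_n\mathcal D(H^n)$, the guiding equation has a unique global solution for almost every initial configuration, and the flow is equivariant \cite{berndl,tt}. This gives the usual Bohmian process. For general $\Psi_0\in\Hs^1$ a Bohmian process exists by the superposition principle \cite[Theorem 8.2.1]{ags}, because $|\Psi_t|^2$ solves the continuity equation and $\int|v^\Psi|^2|\Psi_t|^2\le\|\nabla\Psi_t\|^2$. Our positive results hold for every such process.

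Since $v^\Psi-\xi=\Re\big((p-\xi)\Psi_t/\Psi_t\big)$, equivariance gives, for every real matrix field $A$ and almost every $t$,
\begin{equation}\label{eq.transfer}
\EE\,\big|A(Q/t)\,(\dot Q-Q/t)\big|^2\le\|A(\xi)(p-\xi)\Psi_t\|^2 .
\end{equation}

\subsection{$N$-Body Scattering Theory}

Let $\{X_a\}$ consist of $X$ and all intersections of the subspaces $\{x_i=x_j\}$ and $\{x_i=0\}$. The index $a$ specifies which particles form clusters and which stay at the scattering center. Put $X^a=X_a^\perp$ and $n_a=\dim X_a$. Write $x=x_a+x^a$ and let $\pi_a$ be the projection onto $X_a$. The clusters of $a$ are separated from each other on
\[
Y_a:=X\setminus\bigcup_{b:\,X_a\not\subset X_b}X_b .
\]

\begin{defi}
For $\mu>0$ we write $V\in(V)_\mu$ if $V(x)=\sum_aV_a(x^a)$ with real $V_a$ such that
\begin{enumerate}
\item $V_a(1-\Delta^a)^{-1}$ is compact on $L^2(X^a)$;
\item $V_a=V_a^{\rm s}+V_a^{\rm l}$ with $V_a^{\rm l}\in C^1(X^a)$ and $|V_a^{\rm s}|+|\nabla V_a^{\rm l}|\le C|x^a|^{-1-\mu}$ outside some ball.
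\end{enumerate}
\end{defi}

This covers Coulomb systems with arbitrary masses and charges, with or without a fixed nucleus. We have $\mathcal D(H)=\Hs^2$ and $\sup_t\|\Psi_t\|_{\Hs^n}\le C\|\Psi_0\|_{\Hs^n}$ for $n=1,2$. In particular
\begin{equation}\label{eq.speed}
\EE\int_0^t|\dot Q|\,dt'\le Ct .
\end{equation}

Let $H^a=-\frac12\Delta^a+\sum_{X_a\subset X_b}V_b$ on $L^2(X^a)$, and let $I_a=\sum_{X_a\not\subset X_b}V_b$, with long range part $I_a^{\rm l}$. A channel $\alpha$ consists of an index $a$ and a member $\phi$ of an orthonormal eigenbasis of the point spectral subspace of $H^a$.

We recall two results of Derezi\'nski (\cite{der}, \cite[Chapter 6]{dg}). They serve only to interpret our theorems. First, there is a vector $P^+$ of commuting self-adjoint operators, the asymptotic velocity, with $e^{iHt}f(x/t)e^{-iHt}\to f(P^+)$ strongly for $f\in C_0(X)$. Second, short range systems and Coulomb systems are asymptotically complete. That is, the (Dollard modified) wave operators $W_\alpha:L^2(X_a)\to L^2(X)$ are isometries with mutually orthogonal ranges which span $L^2(X)$, and $P^+W_\alpha=W_\alpha p_a$. With $\Psi^{\rm out}_\alpha=W_\alpha^*\Psi_0$, the spectral measure $\nu$ of $P^+$ in the state $\Psi_0$ is then
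\begin{equation}\label{eq.nu}
\nu(A)=\sum_\alpha\int_{A\cap X_a}|\hat\Psi_\alpha^{\rm out}(\xi)|^2\,d^{n_a}\xi .
\end{equation}

\section{Asymptotic Behavior of Bohmian Trajectories in $N$-Body Scattering}\label{sec.results}

We begin with what holds for all states of finite energy.

\begin{thm}\label{thm.lines}
Let $V\in(V)_\mu$ for some $\mu>0$, let $\Psi_0\in\Hs^1$ be normalized, and let $Q$ be a Bohmian process. Then
\begin{enumerate}
\item the distribution of $Q(t)/t$ converges weakly to a probability measure $\nu$, the spectral measure of $P^+$.
\item Separated clusters move radially: for every $a$ and every compact $S\subset Y_a$,
\[
\EE\int_1^\infty\chi_S(Q/t)\,\big|\dot Q_a-Q_a/t\big|^2\,\frac{dt}t<\infty .
\]
\item Almost every trajectory has the following property. Whenever $T_n\to\infty$ and $Q(T_n)/T_n\to w\in X$, we have $Q(T_nt)/T_n\to tw$ uniformly for $t$ in compact subsets of $(0,\infty)$.
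\item For every $T>0$,
\begin{equation}\label{eq.line}
\sup_{0\le t\le T}\Big|\frac{Q(Rt)}R-t\,\frac{Q(R)}R\Big|\longrightarrow0\quad\text{in probability as }R\to\infty .
\end{equation}
Thus the path $t\mapsto Q(Rt)/R$ converges in distribution to $t\mapsto tw$, where $w$ has distribution $\nu$.
\end{enumerate}
\end{thm}

Let $\tau_i=\inf\{t\ge0\mid|Q_i(t)|\ge R\}$ be the exit time of particle $i$ from the Euclidean ball of radius $R$. Put $U_i^R=Q_i(\tau_i)/\tau_i$ if $0<\tau_i<\infty$, and $U_i^R=0$ otherwise. This time of flight velocity encodes both the time and the place of exit. For a Borel set $\Sigma\subset S^2$ let $C_\Sigma$ be the cone over $\Sigma$, without its vertex.

\begin{cor}\label{cor.exit}
Under the assumptions of Theorem~\ref{thm.lines}, $(U_1^R,\dots,U_N^R)$ converges in distribution to $\nu$ as $R\to\infty$. In particular, if the boundary of $C_{\Sigma_1}\times\dots\times C_{\Sigma_N}$ is $\nu$-null, then
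\begin{equation}\label{eq.exit}
\lim_{R\to\infty}\PP\big(\tau_i<\infty\text{ and }Q_i(\tau_i)\in R\Sigma_i\ \text{ for all }i\big)=\nu\big(C_{\Sigma_1}\times\dots\times C_{\Sigma_N}\big).
\end{equation}
\end{cor}

\begin{rem}
For short range and Coulomb systems the right hand side is given by \eqref{eq.nu}. If only the channel of $N$ free particles is occupied, it equals $\int_{C_{\Sigma_1}}\!\cdots\int_{C_{\Sigma_N}}|\hat\Psi^{\rm out}|^2$ for all solid angles whose boundaries have zero area. This is the formula conjectured in \cite{dt}. No condition on thresholds, resonances or the spatial decay of $\Psi_0$ is needed. As in \cite{dt}, the statement concerns the undisturbed trajectories. We do not treat the model of detection with collapse in \cite{dkmr}.
\end{rem}

Next we turn to the limit of $Q(t)/t$ itself.

\begin{defi}\label{def.regular}
Let $H^a\phi=E\phi$ with $\langle x^a\rangle^2\phi\in\Hs^2(X^a)$, and let $g\in C_0^\infty(X_a\cap Y_a)$. We call
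\[
\Phi_t(x)=(it)^{-n_a/2}e^{i|x_a|^2/2t-iEt}A(x_a/t,t)\,\phi(x^a),\qquad A(\xi,t)=g(\xi)\,e^{-i\int_1^tI_a^{\rm l}(t'\xi)\,dt'},
\]
a regular outgoing wave. For $X_a=\{0\}$ this means a multiple of $e^{-iEt}\phi$.
\end{defi}

\begin{thm}\label{thm.regular}
Let $V\in(V)_\mu$ with $\mu>\frac12$, and let $V^{\rm l}_a\in C^2$ with $|\partial^\gamma V_a^{\rm l}|\le C\langle x^a\rangle^{-\mu-|\gamma|}$ for $|\gamma|\le2$. Let $\Phi_t$ be a finite sum of regular outgoing waves. Then $\Psi_0=\lim_{t\to\infty}e^{iHt}\Phi_t$ exists and lies in $\Hs^2$. If $\Psi_0$ is normalized, then for every Bohmian process $v_\infty=\lim_{t\to\infty}Q(t)/t$ exists almost surely and has distribution $\nu$.
\end{thm}

\begin{rem}
The $\Phi_t$ are the local plane wave forms of the Dollard dynamics. In Coulomb systems, eigenfunctions away from thresholds decay exponentially \cite{fh}. So these $\Psi_0$ are dense in the span of all non-threshold channels. They are dense in $L^2(X)$ if no $H^a$ has an eigenvalue at a threshold.
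\end{rem}

One might expect Theorem~\ref{thm.regular} to extend to all states of finite energy. It does not.

\begin{thm}\label{thm.hydrogen}
Let $N=2$ and $V=-|x_1-x_2|^{-1}$. For every $\delta>0$ there are $c>0$ and a normalized $\Psi_0$ such that
\begin{enumerate}
\item $\Psi_0$ has bounded energy, its internal state lies in the $3d$ level, and $|Q_1(t)-Q_2(t)|$ is constant along the trajectories;
\item with probability at least $1-\delta$,
\[
\limsup_{t,t'\to\infty}\Big|\frac{Q(t)}t-\frac{Q(t')}{t'}\Big|\ge c .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Here the trajectories are the unique classical solutions of \eqref{eq.motion}. No force acts on the center of mass, and its momentum is a conserved observable. By Theorem~\ref{thm.lines} the motion looks straight on large scales, but the velocity of the straight line keeps changing with the scale. The states we construct decay very slowly in the center of mass coordinate. We leave open whether $v_\infty$ exists for all rapidly decaying initial states of a general $N$-body system.
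\end{rem}

\section{Proof}\label{sec.proof}

\subsection{Two Preparatory Lemmata}

Let $\F$ be the set of smooth $F:X\to\R$ for which there is $\delta>0$ such that, for all $a$,
\begin{equation}\label{eq.flat}
\nabla F(\xi)\in X_a\quad\text{whenever }|\xi^a|\le\delta .
\end{equation}
Equivalently, $F(\xi)=F(\xi_a)$ for such $\xi$. Let $\F_0$ be the compactly supported members of $\F$. We call $F\in\F$ \emph{admissible} if it is convex and if its derivatives of orders one to four, $F-\xi\cdot\nabla F$ and $\xi\cdot F''\xi$ are all bounded. Here $F''$ is the Hessian.

\begin{lem}\label{lem.convex}
\begin{enumerate}
\item $\F_0$ is dense in $C_0(X)$.
\item For every $a$ and every compact $S\subset Y_a$ there is an admissible $F$ with $F''\ge\pi_a$ on $S$.
\item For every $f\in\F_0$ there is an admissible $F$ with $F''\ge\nabla f\otimes\nabla f$ and $F''+f''\ge0$.
\end{enumerate}
\end{lem}

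\begin{lem}\label{lem.monotone}
Let $V\in(V)_\mu$ and $\Psi_0\in\Hs^1$, and let $F$ be admissible. Then
\[
\mathcal M_F(t):=\int\Big[(F-\xi\cdot\nabla F)(\xi)\,|\Psi_t|^2+\nabla F(\xi)\cdot\Im(\Psi_t^*\nabla\Psi_t)\Big]dx
\]
converges as $t\to\infty$, and
\[
\int_1^\infty\big\|F''(\xi)^{1/2}(p-\xi)\Psi_t\big\|^2\,\frac{dt}t<\infty .
\]
\end{lem}

Both lemmata are proved in the appendix.

\subsection{Proof of Theorem \ref{thm.lines} and Corollary \ref{cor.exit}}

\begin{pro}[of Theorem \ref{thm.lines}]
Let $f\in\F_0$ and take $F$ from Lemma~\ref{lem.convex}(3). Then $F+f$ is admissible too, so $\mathcal M_f=\mathcal M_{F+f}-\mathcal M_F$ converges. The continuity equation gives
\[
\mathcal M_f(t)=\frac d{dt}\big(t\,\EE f(Q(t)/t)\big).
\]
Hence $\EE f(Q(t)/t)$ converges. By density this holds for all $f\in C_0(X)$. The distributions of $Q(t)/t$ are tight by \eqref{eq.speed}, which proves (1).

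Assertion (2) follows from Lemma~\ref{lem.convex}(2), Lemma~\ref{lem.monotone} and \eqref{eq.transfer}.

For (3) put $\Xi(s)=e^{-s}Q(e^s)$, so that $d\Xi/ds=\dot Q-Q/t$. Lemma~\ref{lem.convex}(3), Lemma~\ref{lem.monotone} and \eqref{eq.transfer} give
\[
\EE\int_0^\infty\Big|\frac d{ds}f(\Xi(s))\Big|^2ds<\infty\qquad(f\in\F_0).
\]
Almost surely the integral is finite for all $f$ in a countable subset of $\F_0$ which is dense in $C_0(X)$. For such a trajectory the Schwarz inequality yields, for every $L$,
\[
\lim_{s\to\infty}\ \sup_{|s'-s|\le L}|f(\Xi(s'))-f(\Xi(s))|=0 .
\]
By uniform approximation this extends to all $f\in C_0(X)$. Suppose $\Xi(s_n)\to w$, and choose $f$ with $f(w)=1$ and support in a small ball around $w$. Then $\Xi$ eventually stays in that ball on $[s_n-L,s_n+L]$. This is (3).

It remains to prove (4). Fix $M<\infty$ and $\eps>0$. By (3) and compactness,
\[
\chi_{\{|Q(R)|\le MR\}}\sup_{\eps\le t\le T}\Big|\frac{Q(Rt)}R-t\frac{Q(R)}R\Big|\longrightarrow0\quad\text{almost surely}.
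\]
On the same event, the supremum over $0\le t\le\eps$ is at most
\[
\frac{|Q(0)|}R+\frac1R\int_0^{\eps R}|\dot Q|\,dt+\eps M .
\]
The middle term has expectation at most $C\eps$ by \eqref{eq.speed}. Let $R\to\infty$, then $\eps\to0$, and finally $M\to\infty$, using tightness.
\end{pro}

\begin{pro}[of Corollary \ref{cor.exit}]
We use Euclidean norms and put $w=Q(R)/R$ and $t_i=\tau_i/R$. Suppose that $|w|\le M$ and that the supremum in \eqref{eq.line} is at most $\eps<\frac12$. Then $t_i>0$.

If $t_i\le T$, then $|Q_i(\tau_i)/R-t_iw_i|\le\eps$. This gives $t_i\ge1/(2M)$ and $|U_i^R-w_i|\le2M\eps$. If $t_i>T$, then $|U_i^R|\le1/T$ and $T|w_i|\le1+\eps$, so $|U_i^R-w_i|\le3/T$.

Choosing $M$ and $T$ large, then $\eps$ small and then $R$ large, we see that $U^R-Q(R)/R\to0$ in probability. Now apply Theorem~\ref{thm.lines}(1). Equation \eqref{eq.exit} follows from the portmanteau theorem, since $\PP(\tau_i=0)\to0$.
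\end{pro}

\subsection{Proof of Theorem \ref{thm.regular}}

\begin{pro}[of Theorem \ref{thm.regular}]
We may assume $\frac12<\mu<1$. Consider first one regular outgoing wave. There is $c>0$ with $|\xi^b|\ge c$ for $\xi\in\operatorname{supp}g$ and $X_a\not\subset X_b$. Hence $\nabla_\xi A=O(t^{1-\mu})$ and $\nabla^2_\xi A=O(t^{2-2\mu})$, and $\Phi_t$ is bounded in $\Hs^2$. A direct computation gives
\[
(i\partial_t-H)\Phi_t=\big(I_a^{\rm l}(x_a)-I_a(x)\big)\Phi_t+\frac{(it)^{-n_a/2}}{2t^2}\,e^{i|x_a|^2/2t-iEt}\,(\Delta_\xi A)\,\phi .
\]
The last term has norm $O(t^{-2\mu})$. Where $|x^a|\le ct/2$, the difference of the potentials is $O(\langle x^a\rangle t^{-1-\mu})$ on the support of $\Phi_t$. Smoothly cut off to $|x^a|\ge ct/4$, the wave $\Phi_t$ is $O(t^{-2})$ in $\Hs^2$, and the potentials are bounded from $\Hs^2$ to $L^2$. Altogether $\|(i\partial_t-H)\Phi_t\|=O(t^{-2\mu})$.

The same bound holds for finite sums. So $\Psi_0$ exists and $\|\Psi_t-\Phi_t\|=O(t^{1-2\mu})$. Since $\|H\Phi_t\|$ is bounded, $\Psi_0\in\Hs^2$, and interpolation gives $\|\Psi_t-\Phi_t\|_{\Hs^1}=O(t^{1/2-\mu})$.

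Let $f\in\F_0$, with $\delta$ as in \eqref{eq.flat}. For each summand of $\Phi_t$, only $p_a-\xi_a$ enters $\nabla f(\xi)\cdot(p-\xi)$ in the region $|x^a|\le\delta t$. It produces $-it^{-1}\nabla_\xi A=O(t^{-\mu})$. The remaining region contributes $O(t^{-2})$. Therefore
\[
\|\nabla f(\xi)\cdot(p-\xi)\Psi_t\|=O(t^{1/2-\mu}),
\]
and \eqref{eq.transfer} shows $\EE\int_1^\infty|\frac d{dt}f(Q/t)|\,dt<\infty$. By Lemma~\ref{lem.convex}(1), almost surely $f(Q/t)$ converges for all $f\in C_0(X)$. So $Q/t$ converges in $X\cup\{\infty\}$. By Theorem~\ref{thm.lines}(1) the limit is finite and has distribution $\nu$.
\end{pro}

\subsection{Proof of Theorem \ref{thm.hydrogen}}

\begin{pro}[of Theorem \ref{thm.hydrogen}]
We prove (2) with $5\delta$ in place of $\delta$.

\medskip\noindent\emph{The wave functions.} Choose orthonormal coordinates $(y,y_\perp)\in\R\times\R^2$ for the center of mass and $z\in\R^3$ for the relative motion. Write $z=r(\sqrt{1-u^2}\cos\theta,\sqrt{1-u^2}\sin\theta,u)$ and
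\[
P_1(u)=u\sqrt{1-u^2},\qquad P_2(u)=1-u^2 .
\]
The functions $\phi(r)P_n(u)e^{in\theta}$, $n=1,2$, with $\phi(r)=r^2e^{-r/r_0}$ and suitable $r_0$, are $3d$ eigenfunctions with a common eigenvalue $E$. We consider the unnormalized solutions
\[
\Psi^h_t=e^{-iEt}\,\Psi_t^\perp(y_\perp)\,\phi(r)\,e^{i\theta}\big[P_1(u)f_t(y)+P_2(u)e^{i\theta}h_t(y)\big].
\]
Here $\Psi_t^\perp,f_t,h_t$ evolve freely and have compactly supported Fourier transforms, so the energy is bounded. The variable $y_\perp$ decouples and will be ignored. We denote initial configurations by $q$ and their normalized distribution by $\PP^h$. The function $f$ will be fixed, and $h$ will vary.

Put $\eta=y/t$ and
\[
\zeta=e^{i\theta}h_t/f_t,\qquad\rho=|P_1+P_2\zeta|^2,\qquad\Omega=\frac1{r^2(1-u^2)},
\]
\[
W=(1-u^2)(P_1P_2'-P_1'P_2)=-(1-u^2)^{3/2}.
\]
The guiding equation reads $\dot r=0$, which gives (1), and
\begin{equation}\label{eq.guide}
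\begin{aligned}
\rho\,\dot u&=r^{-2}W\,\Im\zeta,\\
\rho\,\dot\theta&=\Omega\,\big(\rho+P_1P_2\Re\zeta+P_2^2|\zeta|^2\big),\\
\dot y&=\Im(\partial_yf_t/f_t)+\rho^{-1}P_2\Im\big((P_1+P_2\zeta^*)\,\partial_y\zeta\big).
\end{aligned}
\end{equation}

Take $\hat f\in C_0^\infty(\R)$ equal to $1$ on $[-\ell,\ell]$. For $h=0$ the distribution of $(r,\eta,u)$ converges in total variation, as $t\to\infty$, to the one with density proportional to $r^2\phi(r)^2|\hat f(\eta)|^2P_1(u)^2$. Choose $\ell$ small and $\hat f$ close to $\chi_{[-\ell,\ell]}$, so that
\[
\mathcal U=\big\{(r,\eta,u)\mid0<r<1/(10\ell),\ |\eta|<\ell,\ 0<|u|<1\big\}
\]
has limiting probability greater than $1-\delta$. Fix compact sets $G_0\subset G_1\subset G_2\subset\mathcal U$, each in the interior of the next, such that $G_0$ still has limiting probability greater than $1-\delta$.

The detuning
\[
\omega(r,u,k)=\Omega-k^2/2
\]
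vanishes at $k=\sqrt{2\Omega}$, which exceeds $14\ell$ on $\mathcal U$. Let $k_*$ be the maximum of $\sqrt{2\Omega}$ on $G_2$, and let $\Pi=[5\ell,k_*+\ell]$. Let $\mathcal H$ be the Hilbert space of all $h$ with $\hat h\in L^2(4\ell,k_*+2\ell)$, and $\mathcal H_0$ the dense subspace with $\hat h\in C_0^\infty(4\ell,k_*+2\ell)$. Fix an open ball $\mathcal B\subset\mathcal H$ around $0$, so small that for $h\in\mathcal B$ the normalized densities of $\Psi_t^h$ and $\Psi_t^0$ have total variation distance at most $\delta$ for all $t$. This is possible by unitarity.

Weak convergence in $\mathcal H$ implies that $h_t(y)$ converges with all derivatives, locally uniformly in $(t,y)$. By continuous dependence for ordinary differential equations we obtain:
\begin{equation}\label{eq.weak}
\parbox{0.85\textwidth}{If $h_n\to h$ weakly in $\mathcal H$, the trajectory of $q$ under $\Psi^{h_n}$ converges to that under $\Psi^h$, uniformly on every compact time interval $[0,T]$ on which the latter exists.}
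\end{equation}

For a Schwartz function $g$ the free evolution is
\begin{equation}\label{eq.free}
g_t(y)=(it)^{-1/2}e^{iy^2/2t}\,\tilde g(1/t,y/t),\qquad\tilde g(\tau,\cdot):=\big(e^{i\tau y^2/2}g\big)^{\wedge}.
\end{equation}
The function $\tilde g$ is smooth in $\tau\in[0,1]$ with values in Schwartz space, and $\partial_\tau\tilde g=-\frac i2\partial_\eta^2\tilde g$. Let $h\in\mathcal H_0$. Taylor's formula at $\tau=0$ shows that, for $|\eta|<\ell$, both $\tilde f-1$ and $\tilde h$ are $O(t^{-n})$ for every $n$, together with their $\eta$-derivatives. So \eqref{eq.guide} gives, on compact subsets of $\mathcal U$ and for large $t$,
\begin{equation}\label{eq.frozen}
|\dot\eta|+|\dot u|\le C_h\,t^{-2}.
\end{equation}
Let $Z^h(q)=\lim_{t\to\infty}(r,\eta(t),u(t))$ whenever the trajectory is global and the limit exists. For $h\in\mathcal B\cap\mathcal H_0$ and large $t$, the point $(r,\eta(t),u(t))$ lies in $G_0$ with $\PP^h$-probability at least $1-2\delta$. By \eqref{eq.frozen} it then has a limit in $G_1$. Thus
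\begin{equation}\label{eq.good}
\PP^0(Z^h\in G_1)\ge1-3\delta\qquad(h\in\mathcal B\cap\mathcal H_0).
\end{equation}

\medskip\noindent\emph{One packet.} Let $\xi_0\in\Pi$ and $0<\sigma<\ell$. Let $B$ be real, smooth and supported in $[\xi_0-\sigma,\xi_0+\sigma]$, with $\int B^2=1$. Define $g^L(y)=g(y+L)$, where $\hat g=B$. Then $g^L\in\mathcal H_0$, and $g^L\to0$ weakly as $L\to\infty$. This packet starts far to the left, overtakes the region $|\eta|<\ell$ at a time of order $L$, and never returns to it. Put
\begin{gather*}
\Lambda(r,u,k)=\int_1^uP_2^2+\frac{(1-u^2)^2}{2r^2u\,\omega(r,u,k)},\qquad
\Theta_B(r,\eta,u)=\int B(\xi)^2\Lambda(r,u,\xi-\eta)\,d\xi,\\
\mathcal X_B=P_1(u)^{-2}\big(0,\ \partial_u\Theta_B,\ -\partial_\eta\Theta_B\big).
\end{gather*}

\begin{lem}\label{lem.packet}
Let $\Gamma\subset\mathcal U$ be compact. Assume that $\omega(r,u,k)\ne0$ whenever $(r,\eta,u)\in\Gamma$ and $|\eta+k-\xi_0|\le2\sigma$. Then there are $\eps_0,C>0$, depending only on $B,\xi_0,\sigma$ and $\Gamma$, with the following property. If $0<\eps<\eps_0$, $h\in\mathcal H_0$ and $Z=Z^h(q)\in\Gamma$, then $Z^{h+\eps g^L}(q)$ exists for large $L$, and
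\[
\limsup_{L\to\infty}\big|Z^{h+\eps g^L}(q)-Z-\eps^2\mathcal X_B(Z)\big|\le C\eps^3 .
\]
\end{lem}

The proof is in the appendix.

\medskip\noindent\emph{The drift near resonance.} For $\xi_0\in\Pi$ abbreviate $\omega=\omega(r,u,\xi_0-\eta)$ and set
\[
\mathcal R(\xi_0,\lambda)=\{Z\in G_1\mid\lambda\le\omega\le2\lambda\}.
\]
We claim that there are $c>0$ and $c'\in(0,1)$ with the following property. For all small $\lambda$ and all $\xi_0\in\Pi$ one can choose $\sigma$, $B$ and $\Gamma$ as in Lemma~\ref{lem.packet} such that
\begin{equation}\label{eq.drift}
\parbox{0.85\textwidth}{every integral curve of $\mathcal X_B$ starting in $\mathcal R(\xi_0,\lambda)$ stays in the interior of $\Gamma$ for the time $m=c'\lambda^2$, and $\eta$ decreases along it by more than $3c$.}
\end{equation}

First replace $B^2$ by the point mass at $\xi_0$, and call the resulting objects $\Theta_0$ and $\mathcal X_0$. On $G_2$ we have $\Theta_0=\kappa/\omega+O(1)$, where $\kappa=(1-u^2)^2/(2r^2u)$ is bounded and bounded away from zero. The flow of $\mathcal X_0$ conserves $\Theta_0$. Hence, for small $\lambda$, a curve starting in $\mathcal R(\xi_0,\lambda)$ satisfies $\lambda/C_1\le\omega\le C_1\lambda$ as long as it stays in $G_2$.

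Since $\kappa\,\partial_u\omega=r^{-4}$, the $\eta$-component of $\mathcal X_0$ is
\[
-\frac1{r^4P_1^2\,\omega^2}+O(\omega^{-1}),
\]
while $|\mathcal X_0|=O(\omega^{-2})$. Along the curve the speed is therefore at most $C_2\lambda^{-2}$, and $\eta$ decreases at a rate of at least $C_2^{-1}\lambda^{-2}$. The constants do not depend on $\lambda$ or $\xi_0$. Take $c'<1$ with $C_2c'<\operatorname{dist}(G_1,\partial G_2)$, and put $c=c'/(4C_2)$. Then the curve stays in the interior of
\[
\Gamma=G_2\cap\{\lambda/(2C_1)\le\omega\le2C_1\lambda\}
\]
for the time $m$, and $\eta$ decreases by at least $4c$. For small $\sigma$ this $\Gamma$ satisfies the assumption of Lemma~\ref{lem.packet}, and $\mathcal X_B\to\mathcal X_0$ in $C^1$ near $\Gamma$ as $\sigma\to0$. This proves \eqref{eq.drift}.

\medskip\noindent\emph{A train of packets.} Let $D(h,T)$ be the set of $q$ whose trajectory under $\Psi^h$ satisfies $|\eta(t_1)-\eta(t_2)|>c$ for some $T<t_1<t_2$. Fix $T$ and $h_*\in\mathcal B\cap\mathcal H_0$. We show that there is $c_1>0$ such that the following holds for all small $\lambda$. If $h\in\mathcal B\cap\mathcal H_0$ and $\PP^0(D(h,T))\le1-4\delta$, then there is $h'\in\mathcal H_0$ with
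\begin{equation}\label{eq.round}
\PP^0(D(h',T))\ge\PP^0(D(h,T))+c_1\lambda,\qquad\|h'-h_*\|^2\le\|h-h_*\|^2+2\lambda^2 .
\end{equation}
Neither $c_1$ nor the required smallness of $\lambda$ depends on $h$.

By \eqref{eq.good}, the set $S=\{Z^h\in G_1\}\setminus D(h,T)$ has probability at least $\delta$. For fixed $Z\in G_1$ and small $\lambda$, we have $Z\in\mathcal R(\xi_0,\lambda)$ whenever
\[
\sqrt{2\Omega-4\lambda}\le\xi_0-\eta\le\sqrt{2\Omega-2\lambda}.
\]
These $\xi_0$ form a subinterval of $\Pi$ of length at least $\lambda/k_*$. By Fubini's theorem there is $\xi_0\in\Pi$ for which
\[
S'=S\cap\{Z^h\in\mathcal R(\xi_0,\lambda)\}\quad\text{satisfies}\quad\PP^0(S')\ge3c_1\lambda,\qquad c_1:=\frac\delta{3k_*|\Pi|}.
\]

Take $B$ and $\Gamma$ from \eqref{eq.drift}, and put $\eps^2=m/n$. Consider any sequence $Z_0,\dots,Z_n$ with $Z_0\in\mathcal R(\xi_0,\lambda)$ such that
\begin{equation}\label{eq.euler}
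|Z_i-Z_{i-1}-\eps^2\mathcal X_B(Z_{i-1})|\le2C\eps^3\quad\text{whenever }Z_{i-1}\in\Gamma,
\end{equation}
with $C$ from Lemma~\ref{lem.packet}. This is an Euler scheme with total error $O(n\eps^3)=O(\eps)$. Fix $n$ so large that $\eps<\eps_0$ and that every such sequence stays in $\Gamma$ and lowers $\eta$ by more than $2c$.

Next choose $T'>T$ and $\eps'\in(0,c/2)$ such that, outside a set of probability $c_1\lambda$,
\begin{itemize}
\item every $q\in D(h,T)$ has $|\eta(t_1)-\eta(t_2)|>c+2\eps'$ for some $T<t_1<t_2\le T'$, and
\item every $q\in S'$ has $|\eta(T')-\lim\eta|<c/2$.
\end{itemize}
Put $h_0=h$ and $h_i=h_{i-1}+\eps g^{L_i}$. By Lemma~\ref{lem.packet}, \eqref{eq.weak} and weak convergence of $g^L$, we can choose $L_1,\dots,L_n$ one after the other, so large that
\[
\|h_i-h_*\|^2\le\|h_{i-1}-h_*\|^2+2\eps^2
\]
and that the following holds for $q\in D(h,T)\cup S'$, outside a further set of probability $c_1\lambda/n$ at each step. The points $Z_i=Z^{h_i}(q)$ satisfy \eqref{eq.euler}, and $\eta$ changes by less than $\eps'/n$ on $[T,T']$. In the last requirement we use that almost every trajectory under $\Psi^{h_{i-1}}$ is global; the measures $\PP^0$ and $\PP^{h_{i-1}}$ have the same null sets, since both densities are positive almost everywhere.

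Let $h'=h_n$. Outside the exceptional sets, points of $D(h,T)$ remain in $D(h',T)$. Points of $S'$ enter $D(h',T)$, because their new trajectories satisfy $\eta(T')-\lim\eta>2c-c/2-\eps'>c$. The exceptional sets have total probability at most $2c_1\lambda$, and $n\eps^2=m\le\lambda^2$. This proves \eqref{eq.round}.

\medskip\noindent\emph{Conclusion.} Let
\[
\mathcal B_T=\{h\in\mathcal B\mid\PP^0(D(h,T))>1-4\delta\}.
\]
By \eqref{eq.weak} and Fatou's lemma, $\PP^0(D(h,T))$ is lower semicontinuous in $h$. So $\mathcal B_T$ is open.

To see that it is dense, start from any $h_*\in\mathcal B\cap\mathcal H_0$ and iterate \eqref{eq.round}. At most $1/(c_1\lambda)$ iterations are possible, so all iterates satisfy $\|h-h_*\|^2\le2\lambda/c_1$. For small $\lambda$ they all lie in $\mathcal B$. The iteration can therefore stop only at an element of $\mathcal B_T$, and this element is arbitrarily close to $h_*$.

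By Baire's theorem there is $h\in\bigcap_{T\in\mathbb N}\mathcal B_T$. The sets $D(h,T)$ decrease in $T$. Hence their intersection has $\PP^0$-probability at least $1-4\delta$, and $\PP^h$-probability at least $1-5\delta$. On it, (2) holds.
\end{pro}

\section{Appendix}

\begin{pro}[of Lemma \ref{lem.convex}]
We use an averaged maximum, as in \cite{yafaev,der}. Let $\eps>0$ be small. Let $\lambda_b$ be independent random variables with smooth densities supported in $[\eps^{n_b+1},2\eps^{n_b+1}]$. Put
\[
M(g)=\EE\max_b(g_b+\lambda_b),\qquad g_b(\xi)=\langle\xi_b\rangle,\qquad F_\eps(\xi)=M\big((g_b(\xi))_b\big).
\]
The function $M$ is a mollified maximum. It is smooth, convex and increasing, and its derivatives of positive order are bounded. The number $q_b=\partial_bM$ is the probability that $b$ attains the maximum, so $\sum_bq_b=1$. Hence $F_\eps$ has bounded derivatives of positive order, and
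\begin{equation}\label{eq.hess}
F_\eps''=\sum_bq_bg_b''+\sum_{b,b'}\partial_b\partial_{b'}M\ \nabla g_b\otimes\nabla g_{b'}\ \ge\ \langle\xi\rangle^{-3}\sum_bq_b\pi_b .
\end{equation}

Suppose that $b$ attains the maximum at $\xi$. Comparison with the index of $X$ itself gives
\begin{equation}\label{eq.active}
0\le\langle\xi\rangle-g_b\le2\eps^{n_b+1},\qquad\text{hence}\qquad|\xi^b|^2\le4\eps^{n_b+1}\langle\xi\rangle .
\end{equation}
Suppose in addition that $|\xi^a|^2\le\eps^{3N+1}$. We claim that $X_b\subset X_a$. Otherwise $X_c=X_a\cap X_b$ has $n_c<n_b$, and $|\xi^c|^2\le C(|\xi^a|^2+|\xi^b|^2)\le C'\eps^{n_b+1}\langle\xi\rangle$. Then
\[
g_c+\lambda_c\ge\langle\xi\rangle-C'\eps^{n_b+1}+\eps^{n_b}>g_b+\lambda_b
\]
for small $\eps$, a contradiction. Since $\nabla F_\eps=\sum_bq_b\nabla g_b$, it follows that $F_\eps\in\F$.

Next, $\xi\cdot\nabla g_b=g_b-1/g_b$ and $M=\sum_bq_bg_b+O(\eps)$. So $F_\eps-\xi\cdot\nabla F_\eps$ is bounded. Also $\xi\cdot g_b''\xi\le1$. The second sum in \eqref{eq.hess} involves only indices with $\langle\xi\rangle-g_b\le2\eps$ and $\langle\xi\rangle-g_{b'}\le2\eps$, and $\sum_b\partial_b\partial_{b'}M=0$. When computing $\xi\cdot F_\eps''\xi$ we may therefore replace $\xi\cdot\nabla g_b$ by the bounded quantity $\xi\cdot\nabla g_b-\langle\xi\rangle$, and likewise for $b'$. Thus $F_\eps$ is admissible.

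For (1), note that $T_\eps=F_\eps\nabla F_\eps$ has components in $\F$. By \eqref{eq.active}, $|T_\eps(\xi)-\xi|\le C\sqrt\eps\,\langle\xi\rangle$. So for $f\in C_0^\infty(X)$ we have $f\circ T_\eps\in\F_0$ and $f\circ T_\eps\to f$ uniformly.

For (2), take $\eps$ so small that \eqref{eq.active} with $\xi\in S$ forces $X_a\subset X_b$. Then $\pi_b\ge\pi_a$ whenever $q_b>0$ on $S$. By \eqref{eq.hess}, a multiple of $F_\eps$ works.

For (3), take $\eps$ so small that $\xi\in\operatorname{supp}f$ and $q_b(\xi)>0$ imply $|\xi^b|<\delta$, with $\delta$ from \eqref{eq.flat} for $f$. Near such a point $f$ depends only on $\xi_b$. So both $\nabla f\otimes\nabla f$ and $-f''$ are at most $C\pi_b$ there. Average over $b$ with the weights $q_b$. Again a multiple of $F_\eps$ works.
\end{pro}

\begin{pro}[of Lemma \ref{lem.monotone}]
The function $\mathcal M_F$ is bounded, and so is $F''^{1/2}\xi$. For $\Psi_0\in\Hs^2$ the usual commutator computation gives
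\[
\frac{d\mathcal M_F}{dt}=\frac1t\big\|F''(\xi)^{1/2}(p-\xi)\Psi_t\big\|^2-\frac1{4t^3}\int(\Delta^2F)(\xi)|\Psi_t|^2+\sum_a\int V_a\operatorname{div}\big(\nabla F(\xi)|\Psi_t|^2\big).
\]
In the term with index $a$, split $\nabla F=(\nabla F)_a+(\nabla F)^a$. The first part contributes zero, because $V_a$ does not depend on $x_a$. By \eqref{eq.flat} the second part is supported in $|x^a|\ge\delta t$. For large $t$ the term therefore equals
\[
\int V_a^{\rm s}\operatorname{div}\big((\nabla F)^a|\Psi_t|^2\big)-\int\nabla V_a^{\rm l}\cdot(\nabla F)^a\,|\Psi_t|^2=O(t^{-1-\mu})\,\|\Psi_0\|_{\Hs^1}^2 .
\]
In this form every term is continuous on $\Hs^1$, so the integrated identity extends to $\Psi_0\in\Hs^1$. The derivative of the bounded function $\mathcal M_F$ is thus the sum of a nonnegative term and an integrable term. Both assertions follow.
\end{pro}

\begin{pro}[of Lemma \ref{lem.packet}]
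Write $Z=(r,\eta_\infty,u_\infty)$, $\tau=1/t$ and $k=L/t$. We call the time interval on which $|\eta_\infty+k-\xi_0|\le2\sigma$ the \emph{passage}. There $k$ is bounded and bounded away from zero, so $t$ is of order $L$.

We work in a neighborhood of $Z$, relatively compact in $\mathcal U$, on which $|\eta-\eta_\infty|<\sigma/2$ and on which $\omega(r,u,k)$ stays away from zero throughout the passage. Its size can be chosen uniformly for $Z\in\Gamma$. The estimates below show that, from a large time $T$ on, the perturbed trajectory is within $O(\eps)+o(1)$ of $Z$. So for small $\eps$ it does not leave this neighborhood.

\medskip\noindent\emph{Before and after the passage.} By \eqref{eq.free},
\[
g_t^L(y)=(it)^{-1/2}e^{i(y+L)^2/2t}\,\tilde g(\tau,\eta+k).
\]
Outside the passage, $\eta+k$ has distance at least $\sigma/2$ from $\operatorname{supp}B$. By Taylor's formula in $\tau$, the packet and its $y$-derivative are then $O((t+L)^{-n})$ for every $n$. So \eqref{eq.frozen} remains true there, with an additional term $O((t+L)^{-2})$. On $[0,T]$ we use \eqref{eq.weak}. Letting $L\to\infty$ and then $T\to\infty$, we see that the trajectory enters the passage at $Z+o(1)$. For the same reason it has a limit, which differs by $o(1)$ from its position at the end of the passage.

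\medskip\noindent\emph{The equations during the passage.} Put $\vartheta=\theta+(Ly+L^2/2)/t$ and $\tilde\beta=\eps\,\tilde g(\tau,\eta+k)$. Up to errors $O(L^{-n})$, which we omit, we have
\[
\zeta=\tilde\beta e^{i\vartheta},\qquad\partial_y\zeta=ik\zeta+\tau e^{i\vartheta}\partial_\eta\tilde\beta,\qquad\Im(\partial_yf_t/f_t)=\eta .
\]
Moreover $\dot\vartheta=\dot\theta+k(\dot y-\eta)-k^2/2$. From now on a prime denotes $d/ds$ with $s=\log t$, so that $k'=-k$ and $\tau'=-\tau$. Using $r^{-2}\,dW/du=3\Omega P_1P_2$, the equations \eqref{eq.guide} become
\begin{equation}\label{eq.fast}
\rho\,\eta'=j,\qquad\rho\,u'=-t\,K_\vartheta,\qquad\rho\,\vartheta'=t\,K_u+e .
\end{equation}
Here subscripts denote partial derivatives, and
\begin{align*}
K&=\int_1^u\omega P_1^2+r^{-2}W\Re\zeta+|\zeta|^2\int_1^u(2\Omega+k^2/2)P_2^2,\\
e&=kP_2\Im\big((P_1+P_2\zeta^*)\,e^{i\vartheta}\partial_\eta\tilde\beta\big),\\
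j&=k\big(P_1P_2\Re\zeta+P_2^2|\zeta|^2\big)+\tau e/k .
\end{align*}
All these functions are smooth up to $\tau=0$. There $\tilde\beta$ equals the real function $\beta=\eps B(\eta+k)$, and
\begin{gather*}
\rho=P_1^2+2P_1P_2\,\beta\cos\vartheta+P_2^2\beta^2,\\
j=k\big(P_1P_2\,\beta\cos\vartheta+P_2^2\beta^2\big),\qquad e=kP_1P_2\,\beta_\eta\sin\vartheta .
\end{gather*}
Since $\beta_s=-k\beta_\eta$, at $\tau=0$ we have for all $u\in[-1,1]$
\begin{equation}\label{eq.cont}
\rho_s+j_\eta+e_\vartheta=0 .
\end{equation}

\medskip\noindent\emph{Averaging.} Since $K_u=\omega P_1^2+O(\eps)$ is bounded away from zero, we may use $K$ as a coordinate in place of $u$. In the derivative of $K$ along \eqref{eq.fast} the terms of order $t$ cancel:
\[
\rho K'=\rho K_s+jK_\eta+eK_\vartheta .
\]
So $\eta$ and $K$ have bounded derivatives, while $\vartheta'=(L/k)\big(K_u/\rho+O(1/L)\big)$ is of order $L$ and does not vanish. The passage has bounded length in $s$.

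This is the setting of the averaging theorem for one fast phase \cite[Chapter 4]{arnold}. Up to $O(1/L)$, the pair $(\eta,K)$ follows the system obtained by setting $\tau=0$ and averaging over $\vartheta$, at fixed $K$, with the weight $\rho/K_u$. (Subtract from each slow variable the periodic primitive of its oscillating part, which is $O(1/L)$, and apply Gronwall's inequality.)

Let $\hat u(K,\vartheta,\eta,k)$ be $u$ expressed in the new coordinates at $\tau=0$, and let $[\,\cdot\,]$ denote the mean over $\vartheta$. Define functions of $(K,\eta,k)$ by
\[
A=\Big[\int_1^{\hat u}\rho\,du\Big],\qquad J=\Big[\int_1^{\hat u}j\,du\Big].
\]
Then $A_K=[\rho/K_u]\ne0$ and $J_K=[j/K_u]$. The averaged system is $A_K\eta'=J_K$ and
\[
A_KK'=\big[(\rho K_s+jK_\eta+eK_\vartheta)/K_u\big]=-\big[\rho\hat u_s+j\hat u_\eta+e\hat u_\vartheta\big]=-A_s-J_\eta .
\]
For the last equality, integrate \eqref{eq.cont} from $1$ to $\hat u$ and take the mean. Consequently $I=A(K,\eta,k)$ satisfies $I'=A_\eta J_K/A_K-J_\eta$. If we regard $J$ as a function of $(I,\eta,k)$, the averaged system becomes Hamiltonian:
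\begin{equation}\label{eq.ham}
\eta'=\partial_IJ,\qquad I'=-\partial_\eta J .
\end{equation}

\medskip\noindent\emph{Expansion in $\eps$.} The function $J$ depends on $\eta$ only through $\beta$, and it does so smoothly. Define $U$ by $I=\int_1^UP_1^2$. Then $u=U$ wherever $\beta=0$, in particular at both ends of the passage. The terms of first order in $\beta$ in $A$ have mean zero. So at fixed $I$,
\[
\hat u=U-\frac{r^{-2}W}{\omega P_1^2}\,\beta\cos\vartheta+O(\beta^2),
\]
with coefficients evaluated at $U$. Insert this into
\[
\int_1^{\hat u}j\,du=k\beta\cos\vartheta\int_1^{\hat u}P_1P_2+k\beta^2\int_1^{\hat u}P_2^2
\]
and take the mean. Since $-WP_2/P_1=(1-u^2)^2/u$, we obtain
\[
J=k\beta^2\Big(\int_1^UP_2^2-\frac{r^{-2}WP_2}{2\omega P_1}\Big)+O(\beta^3)=k\beta^2\Lambda(r,U,k)+O(\beta^3).
\]
The remainder is $\beta^3$ times a smooth function of $(\beta,r,I,k)$, so its derivatives in $(\eta,I)$ are $O(\eps^3)$.

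By \eqref{eq.ham}, $(\eta,I)$ moves by $O(\eps^2)$ during the passage. Integrating \eqref{eq.ham} with $ds=-dk/k$, we find that the total change is
\[
\eps^2\big(\partial_I\Theta_B,\,-\partial_\eta\Theta_B\big)+O(\eps^3).
\]
Since $dI=P_1^2\,dU$, this is the assertion. The function $h$ entered only through errors that vanish as $L\to\infty$ and $T\to\infty$, so $\eps_0$ and $C$ do not depend on it.
\end{pro}

\end{document}
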